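# Exact survival laws for random walkers with memory after a quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Gaussian non-Markovian random walker searching for a target in $d\ge2$ dimensions after a temperature quench. Its persistence exponent has so far been obtained by assuming that the trajectories following the first passage are Gaussian. We prove that the exponent exists, and we determine it without any closure assumption in three regimes. Near the critical dimension $dH=1$, with $H$ the Hurst exponent, we obtain it to second order in $1-dH$. At the critical dimension, the survival probability decays as a power of $\ln t$, with an exponent that is given in closed form and varies continuously with the initial temperature $T_0$. For every $H<1/d$, the persistence exponent vanishes as $T_0^{-(d-1)/(2-2H)}$ at large $T_0$. These laws hold for strongly non-Markovian walkers, and they prove that a quench changes first passage exponents in dimensions higher than one.

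## 1 Introduction

For how long does a random walker searching for a target remember how it was prepared? The question arises when the walker is a monomer of a macromolecule, or a point of an interface, whose temperature is switched from $T_0$ to $1$ at time $t=0$. In the standard Gaussian description [1–3], the coordinates of the position $x(t)\in\mathbb R^d$ are independent and centered, with covariance

$$
\sigma(t,t')=\tfrac12\left[T_0\,(t^{2H}+t'^{2H})+(1-T_0)(t+t')^{2H}-|t-t'|^{2H}\right].\tag{1}
$$

For $T_0=1$ this is fractional Brownian motion (fBM). The survival probability $S(t)$ is the probability of staying away from a target at the origin during $(\Delta,t]$, with $\Delta>0$ fixed. For a point target and compact exploration ($dH<1$), the persistence exponent $\theta$ is defined by $S(t)=t^{-\theta+o(1)}$ [4].

Earlier work falls into four groups. First, for one-dimensional fBM, Molchan proved $\theta=1-H$ [5], and sharp asymptotics with a constant prefactor were recently established by Mönch [6] and by Hashorva and Novikov [7]. These works concern one-sided barriers and stationary increments. The value $1-dH$ for $d$-dimensional fBM is known from scaling arguments [1,8]. Second, for a quench in $d=1$, Krug et al. derived bounds and a first order expansion around $H=1/2$ [3]. Third, reactions of equilibrated polymers have been treated with the pseudo-Markovian approximation [9,10] and with renormalization group expansions around the critical dimension [11]. Last, the approach of Levernier et al. [2], reviewed by Bénichou et al. [1], predicts $\theta$ for general $d$ and $T_0$. It takes the trajectories after the first passage to be Gaussian and leads to an integral equation that is solved numerically. It agrees well with simulations, but its error is not controlled. To our knowledge, no exact result on $\theta$ is available for $d\ge2$ and $T_0\ne1$.

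The purpose of this paper is to provide such results. We take $d\ge2$, $0<H\le1/d$, $T_0\ge0$, and set

$$
\epsilon=1-dH,\qquad D=T_0+(1-T_0)\,2^{2H-1},\qquad \Theta=D^{-d/2}.\tag{2}
$$

We prove that $\theta$ exists and lies in $(0,\infty)$ whenever $\epsilon>0$, and we solve the following three cases.

1. *Close to the critical dimension.* As $H\uparrow1/d$, uniformly for bounded $T_0$,
$$
\theta=\Theta\left\{\epsilon-\left[J(T_0)-J(1)\right]\epsilon^2\right\}+O(\epsilon^3\ln^2\epsilon),\tag{3}
$$
where, with $r(s)=e^{-Hs}\sigma(1,e^s)$,
$$
J(T_0)=\int_0^\infty ds\left\{\Theta\left[\left(1-r(s)^2/D^2\right)^{-d/2}-1\right]-s^{-dH}\mathbf 1_{s<1}\right\}.\tag{4}
$$

2. *At the critical dimension,* $dH=1$. For a spherical target of radius $a$, as $a/\Delta^H\to0$ and uniformly in $t\ge\Delta$,
$$
S(t)=\left[\frac{\ln(\Delta^H/a)}{\ln(t^H/a)}\right]^{\Theta}[1+o(1)].\tag{5}
$$
Moreover, for each sufficiently small $a$, $(\ln t)^\Theta S(t)$ has a finite positive limit as $t\to\infty$.

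3. *For a quench from a high temperature.* For every $H<1/d$,
$$
\theta\underset{T_0\to\infty}{\sim}C_{H,d}\;T_0^{-(d-1)/(2-2H)},\tag{6}
$$
with $C_{H,d}\in(0,\infty)$ given by Eq. (31).

The paper is organized as follows. In Section 2 we relate $\theta$ to hitting probabilities over finite times. In Section 3 we derive Eqs. (3) and (5), and in Section 4 we derive Eq. (6).

## 2 General formulas for the survival probability

### 2.1 The stationary process

We write $K=(2\pi)^{-d/2}$, and $B$ denotes $d$-dimensional fBM. Unless stated otherwise, the constants $c,C$ and those in $O(\cdot)$ depend only on $d$, on a positive lower bound for $H$ and on an upper bound for $T_0$.

The process $X(s)=e^{-Hs}x(e^s)$ is stationary. Each coordinate has covariance $r=r_0+T_0\,y$, where

$$
r_0(s)=\tfrac12\left[(2\cosh\tfrac s2)^{2H}-|2\sinh\tfrac s2|^{2H}\right],\qquad y(s)=\cosh Hs-\tfrac12(2\cosh\tfrac s2)^{2H}.\tag{7}
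$$

Both functions are nonnegative, and $r(0)=D$. The function $r(s)+|s|^{2H}/2$ is of class $C^2$ near $0$. Away from $0$, $r$ is smooth, and for $|s|\ge1$ it is $O(e^{-H|s|})$ together with its derivatives.

Let $A_I$ be the event that $|X(s)|\le a$ for some $s\in I$, and $\bar A_I$ its complement. For a point target ($a=0$) we have $S(t)=q(\ln(t/\Delta))$, with $q(L)=P(\bar A_{[0,L]})$.

Put $c_H=\Gamma(1+2H)\sin(\pi H)/\pi$. The covariances $r_0$ and $y$ are those of white noise filtered by the kernels $\sqrt{2c_H}\,e^{-Hs}\sin e^s$ and $\sqrt{c_H\cos\pi H}\,e^{-Hs}(1-e^{-e^s})$. Fourier transformation and Stirling's formula give the spectral density and a lower bound independent of $T_0$:

$$
f(\omega)=c_H|\Gamma(i\omega-H)|^2\left[\cosh\pi\omega+(T_0-1)\cos\pi H\right]\ge c\,(1+|\omega|)^{-1-2H}.\tag{8}
$$

The Cameron–Martin norm is $\|\varphi\|^2=\int|\hat\varphi|^2f^{-1}d\omega/2\pi$. A smooth bump of height one supported in $(-\beta,\beta)$, with $\beta\le1$, thus has $\|\varphi\|^2\le C\beta^{-2H}$. For one coordinate, any $U=X(0)-\sum_i c_iX(s_i)$ with $|s_i|\ge\beta$ satisfies $1=\varphi(0)^2\le\|\varphi\|^2\,\mathrm{Var}\,U$. This is the local nondeterminism property [12]:

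$$
\mathrm{Var}\big(X(0)\,\big|\,X(s),\ |s|\ge\beta\big)\ge c\beta^{2H}.\tag{9}
$$

The joint density of $X(s_1),\dots,X(s_k)$ at the origin is $K^kG_k$, where $G_k=\det[r(s_i-s_j)]^{-d/2}$. In particular $G_1=\Theta$, and as a function of the time lag,

$$
G_2(s)=\Theta s^{-dH}[1+O(s^{2H})]\quad(s\le1),\qquad G_2(s)=\Theta^2+O(e^{-2Hs})\quad(s\ge1).\tag{10}
$$

By (9), adding a time at distance $s$ from the others multiplies $G_k$ by at most $C(1+1/s)$.

We use two classical facts on Gaussian measures [13]. First, let $R,R'$ be covariances, and let $a_i>-1$ be the eigenvalues of $R^{-1/2}(R'-R)R^{-1/2}$. If $\sum a_i^2<\infty$, the two centered laws are equivalent. Provided $(n-1)a_i<1$, their relative density $\mathcal Z$ has moments

$$
\langle\mathcal Z^n\rangle=\prod_i(1+a_i)^{-(n-1)/2}\,[1-(n-1)a_i]^{-1/2}.\tag{11}
$$

Second, the Cameron–Martin formula and Hölder's inequality give, for $0<\gamma<1$,

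$$
P(X+\varphi\in E)\le P(X\in E)^{1-\gamma}\,e^{\|\varphi\|^2/2\gamma}.\tag{12}
$$

### 2.2 Truncation of the memory and existence of the exponent

For one-sided barriers, exponents are known to be stable under changes of the spectrum [14]. Avoiding a point in $d\ge2$ is not a monotone event, so we need a comparison that is valid for all events.

Let $r_g$ be a smooth truncation of $r$, equal to $r$ for $|s|\le g-1$ and to $0$ for $|s|\ge g$. By (8) we may fix $c$ with $f\ge c(1+\omega^2)^{-1}$. Four integrations by parts give

$$
|f_g-f|\le\delta\,c\,(1+\omega^2)^{-2},\qquad \delta=C(1+T_0)e^{-Hg},
$$

with $C$ independent of $T_0$. For small $\delta$, $r_g$ therefore defines a Gaussian law $P_g$, under which events separated by a time $g$ are independent.

On a window of length $L$, let $R,R_g,R_1,R_2$ be the covariances with spectral densities $f$, $f_g$, $c(1+\omega^2)^{-1}$ and $c(1+\omega^2)^{-2}$. Then $R_2\le R_1\le R$ and $-\delta R_2\le R_g-R\le\delta R_2$. Hence $|a_i|\le\delta$ and $\sum|a_i|\le\delta\,\mathrm{tr}(R_1^{-1}R_2)$ for each coordinate.

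This trace is the mean squared Ornstein–Uhlenbeck norm of the differentiable process of covariance $R_2$. That squared norm is a multiple of $\int_0^L(\varphi^2+\varphi'^2)+\varphi(0)^2+\varphi(L)^2$, so the trace is $O(1+L)$.

Hölder's inequality and (11) with $n=1/(4\delta)$ now give $P_g(E)\le P(E)^{1-4\delta}e^{C\delta(1+L)}$. The same holds with $P$ and $P_g$ exchanged. For every event $E$ of positive probability in the window, we obtain

$$
|\ln P_g(E)-\ln P(E)|\le C\delta\,\big(1+L+|\ln P(E)|\big),\qquad |P_g(E)-P(E)|\le C\delta(1+L).\tag{13}
$$

Consider now a point target. Since $r\ge0$, Slepian's inequality [15] shows that the first coordinate stays positive on $[0,L]$ with probability at least $e^{-C(1+L)}$. Here $C$ is independent of $T_0$ at fixed $H$, because $1-r(s)/D\le C|s|^{2H}$. Thus $|\ln q(L)|\le C(1+L)$, and (13) gives $|\ln q_g(L)-\ln q(L)|\le C\delta(1+L)$, where $q_g$ refers to $P_g$.

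Independence gives $q_g(L+g+L')\le q_g(L)q_g(L')$, so $\theta_g=-\lim L^{-1}\ln q_g(L)$ exists. Letting $g\to\infty$, we conclude that *the exponent $\theta$ exists and is finite*, with

$$
|\theta-\theta_g|\le C\delta.\tag{14}
$$

We will see in Section 2.4 that $q(1)<1$ when $\epsilon>0$. Then $\theta_g\ge-\ln q_g(1)/(1+g)\ge c/g$ for large $g$, and (14) shows that $\theta>0$.

### 2.3 Persistence exponent when hits are rare

We keep $a=0$ and choose a time step $b$ such that $g/b$ is an integer. Define

$$
p=P_g(A_{[0,b]}),\qquad p'=P_g(A_{[0,b]}\cap A_{[-g,0]}),\qquad p''=P_g(A_{[0,b]}\cap A_{[-g,0]}\cap A_{[-2g,-g]}).
$$

We assume that $\chi=pg/b\le1/4$. For $L\in b\mathbb N$, let $h(L)=1-q_g(L+b)/q_g(L)$, with $q_g=1$ for $L\le0$. Then

$$
h(L)\,q_g(L)=P_g(A_{[0,b]}\cap\bar A_{[-L,0]})\le p\,q_g(L-g).
$$

An induction, as in the Lovász local lemma [16], gives $h\le2p$. Indeed, if this bound holds before $L$, then $q_g(L-g)/q_g(L)\le(1-2\chi)^{-1}\le2$. It follows that $q_g(L-jg)/q_g(L)=1+O(\chi)$ for $j\le3$.

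For $L\ge3g$, we apply inclusion–exclusion to $[-g,0]$ and then to $[-2g,-g]$. Using independence, we obtain

$$
h(L)\,q_g(L)=p\,q_g(L-g)-p'q_g(L-2g)+O\big(p''q_g(L-3g)\big).
$$

This first gives $h=p+O(p\chi+p')$, and hence $q_g(L-g)/q_g(L)=1+\chi+O(\chi^2+p'g/b)$ for $L\ge4g$. We insert this ratio back and average $-\ln(1-h)$ over $L$:

$$
b\,\theta_g=p(1+\chi)-p'+O\big(p\chi^2+p'\chi+p''+p^2\big).\tag{15}
$$

### 2.4 Hitting probabilities for short blocks

Let $v_a(t)$ be the mean volume of the set of points within distance $a$ of $B([0,t])$. We define the rate

$$
w(b)=Kv_a(b)/b=K\,b^{-\epsilon}\,v_{ab^{-H}}(1),
$$

which is nonincreasing in $b$ and independent of $T_0$. For $a=0$ we write $w(b)=w_*b^{-\epsilon}$. For $\epsilon=0$ we write $w(b)=W(\ln(b/a^{1/H}))$.

To bound $w$ from below, let $\ell(z)$ be the time spent by $B$ within distance $a$ of $z$ before time $t$, and let $V_a$ be the volume of the ball. Then $\int\ell\,dz=tV_a$, and $\langle\int\ell^2dz\rangle\le2tV_a\int_0^t\min(1,V_aKs^{-dH})\,ds$. The Cauchy–Schwarz inequality gives

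$$
v_a(t)\ge\frac{t}{2\int_0^t\min(V_a^{-1},Ks^{-dH})\,ds},\qquad\text{so that}\qquad w_*\ge\frac\epsilon2,\qquad W(u)\ge\frac cu\quad(u\ge1).\tag{16}
$$

Consider now $k\le3$ times $s_1<\dots<s_k$ separated by at least $\beta\le1$, and take $b\le c\beta$ and $a\le b^H$. We claim that

$$
P\Big(\bigcap_jA_{[s_j,s_j+b]}\Big)=b^k\,G_k(s_1,\dots,s_k)\left[w(b)^k+O\big(b^{-k\epsilon}(b/\beta)^{2H}\big)\right].\tag{17}
$$

To prove this, we condition on the rescaled increments $\xi_j(u)=b^{-H}[X(s_j+bu)-X(s_j)]$, $0\le u\le1$.

**(i) The increments are close to independent fBMs.** For $H\le1/2$, the Cameron–Martin norm of fBM on $[0,1]$ satisfies $\|\varphi\|\le C\|\varphi'\|_{L^2}$ when $\varphi(0)=0$. This follows by extending $\varphi$ with compact support and using $|\omega|^{1+2H}\le1+\omega^2$.

The covariance of $(\xi_j)$ differs from that of $k$ independent fBMs by kernels $E_{ij}(u,u')$ that vanish at $u=0$ and at $u'=0$. The regularity of $r$ gives $|\partial_u\partial_{u'}E_{ij}|\le C(b/\beta)^{2-2H}$. The quantity $(\sum a_i^2)^{1/2}$ is the norm of $E$ in the tensor square of the Cameron–Martin space, so it obeys the same bound. By (11) with $n=2$, the relative density is $1+O((b/\beta)^{2-2H})$ in $L^2$.

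**(ii) The increments carry little information on the positions.** For $i\ne j$, the function $u\mapsto\mathrm{Cov}(X(s_i),\xi_j(u))$ has derivative $O(b^{1-H}\beta^{2H-1})=O(b^H)$. For $i=j$, it equals $-b^Hu^{2H}/2$ plus a function with derivative $O(b^{2-H})$. The function $u^{2H}$ has bounded norm because, for one coordinate,

$$
u^{2H}=2\,\mathrm{Cov}(B(u),B(2))+(2-u)^{2H}-2^{2H}.
$$

The conditional mean $\mu$ of $(X(s_j))_j$ given $\xi$ therefore has $\langle|\mu|^2\rangle\le Cb^{2H}$. By (9), the unconditional covariance matrix is at least $c\beta^{2H}$. The conditional density at a point $z$ is thus

$$
K^kG_k\left[1+O\big(\beta^{-2H}(b^{2H}+|z|^2+|\mu|^2)\big)\right].
$$

**(iii) Integration over the positions.** Block $j$ is hit exactly when $-b^{-H}X(s_j)$ lies within distance $ab^{-H}$ of the range of $\xi_j$. This set is contained in a ball of radius $1+\sup|\xi_j|$, which has bounded moments of all orders. We integrate the density from (ii) over these sets, and evaluate the mean product of their volumes by (i). This proves (17).

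In particular, (16) and (17) with $k=1$ and small $b$ show that $q(1)<1$ when $\epsilon>0$.

### 2.5 Case of stationary increments

The known value $\theta=1-dH$ for $T_0=1$ will fix a constant in Section 3, so we include a proof. It adapts to the range an idea used for the maximum in [5,17]. In this subsection, intervals refer to the physical time $t$.

For small $\gamma>0$, let $E=A_{[1,2]}\cap\bar A_{[t^\gamma,t]}$ and $\Phi=\int dz\,P(z+B\in E)$. By stationarity of the increments, $\int dz\,P(z+B\in A_I)=v_0(|I|)=v_0(1)|I|^{dH}$. Since $A_{[1,2]}\cap\bar A_{[2,t]}\subset E\subset A_{[1,t^\gamma]}\cap\bar A_{[t^\gamma,t]}$,

$$
c\,t^{-\epsilon}\le v_0(t-1)-v_0(t-2)\le\Phi\le v_0(t-1)-v_0(t-t^\gamma)\le C\,t^{\gamma-\epsilon}.\tag{18}
$$

A shift by $z$ at all times $t\ge t_1$ corresponds to the function $ze^{-Hs}$ for $s\ge\ln t_1$. By (8), it has an extension of norm at most $C|z|t_1^{-H}$.

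The points $|z|>\ln t$ contribute to $\Phi$ less than any power of $t$, since $B$ must reach $-z$ before time $2$. For the other points we drop $A_{[1,2]}$ and apply (12) with $t_1=t^\gamma$. This gives $\Phi\le t^{-(1-\gamma)^2\theta+o(1)}$, and hence $(1-\gamma)^2\theta\le\epsilon$.

Conversely, (12) with $t_1=1$ and $|z|\le1$ gives $\Phi\ge c\,P(B\in E)^{1/(1-\gamma)}$. The two events defining $E$ are separated by $g=\ln(t^\gamma/2)$ in logarithmic time. By (13) they are independent up to a factor $1+o(1)$, so $P(B\in E)=t^{-(1-\gamma)\theta+o(1)}$. Hence $\theta\ge\epsilon-\gamma$. Letting $\gamma\to0$, we obtain

$$
\theta=\epsilon\qquad(T_0=1).\tag{19}
$$

## 3 Survival probability near the critical dimension

### 3.1 Hitting probabilities for arbitrary intervals

We now sum (17) over blocks, in the manner of Pickands' double sum method [18]. Let $\eta$ be small, put $\Lambda=\ln(1/\eta)$, and assume $\epsilon\le\eta$. For every $N$ there is $M>N$ with the following property. Let $a\le\eta^M$, and let $I_1,\dots,I_k$ be non-overlapping intervals in a window of length $N\Lambda$. Set $\underline w=w(\eta^N)$, $\overline w=w(\eta^M)$ and $\mathcal G=\int_{I_1\times\dots\times I_k}G_k$. Then

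$$
\big(\underline w^{\,k}-C\Lambda\,\overline w^{\,k+1}\big)\,\mathcal G-C\eta^N\ \le\ P\Big(\bigcap_jA_{I_j}\Big)\ \le\ \overline w^{\,k}\,\mathcal G+C\eta^N.\tag{20}
$$

The upper bound holds for $k\le3$, the lower bound holds for $k\le2$, and $C$ depends on $N$.

To prove this, take $\beta=\eta^{2N+2}$ and $b=\beta^{1+1/H}$, so that $b^{-\epsilon}\le2$. From both ends of each $I_j$ we remove a piece of length between $\beta$ and $2\beta$, so that what remains is a union of blocks of length $b$. An interval shorter than $4\beta$ is removed entirely. By (17), the removed pieces are hit with probability $O(\beta^{dH})=O(\eta^N)$.

The bound on $G_k$ stated after (10) shows that $\mathcal G\le C\Lambda^k$. For $k\le2$, it also shows that the removal changes $\mathcal G$ by $O(\beta\Lambda)$. Within a product of blocks, the covariance matrix varies by $O(b^{2H})$, so $G_k$ varies by a factor $1+O((b/\beta)^{2H})=1+O(\beta^2)$.

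Let $n_j$ be the number of blocks of $I_j$ that are hit. Summing (17) gives $\langle\prod_jn_j\rangle\le w(b)^k\mathcal G+O(\eta^N)$, with equality up to $O(\eta^N)$ for $k\le2$. This proves the upper bound.

For the lower bound we use

$$
\mathbf 1_{n_1\ge1}\ge n_1-\tbinom{n_1}2,\qquad \mathbf 1_{n_1\ge1,\,n_2\ge1}\ge n_1n_2-\tbinom{n_1}2n_2-n_1\tbinom{n_2}2.
$$

The subtracted terms count sets of $k+1$ distinct blocks that are all hit. To each set we apply the upper bound just proved, with $N$ and $M$ increased so that the additive errors sum to $O(\eta^N)$. What remains is $\overline w^{\,k+1}\int G_{k+1}$, where two of the times lie in distinct blocks of the same interval.

Of these two times, we integrate out the one farther from the other interval (the earlier one if $k=1$). This multiplies $G_k$ by at most $C[\Lambda+\ln(1/s)]$, where $s$ is the distance from the remaining time to the edge of its block. The average of this factor over a block is $O(\Lambda)$. The subtracted terms are therefore at most $C\Lambda\overline w^{\,k+1}\mathcal G+C\eta^N$, which proves (20).

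### 3.2 A first bound on the hitting rate

Since $w$ does not depend on $T_0$, we may study it at $T_0=1$. Inclusion–exclusion and (17) with $k=1$ give, for small $\ell$ and $a\le\ell^H$,

$$
P(A_{[0,\ell]}\cap A_{[\ell,2\ell]})=2\ell\,[w(\ell)-w(2\ell)]+O(\ell^{1-\epsilon+2H}).\tag{21}
$$

The left-hand side is at least $P(A_{[0,\kappa\ell]}\cap A_{[\ell,\ell+\kappa\ell]})$, which is given by (17) for small $\kappa$. We let $\ell\to0$ with $a/\ell^H$ fixed, and use scaling. For $a\le\kappa^H$, this yields

$$
2[w(1)-w(2)]\ge\kappa^2\left[w(\kappa)^2-C\kappa^{2H-2\epsilon}\right].
$$

Suppose $\epsilon\le H/2$ and choose $\kappa^H=c\,w(1)^2$. Since $w(\kappa)\ge w(1)$, we find $w(1)-w(2)\ge c\,w(1)^\nu$, with $\nu=2+4/H$.

For a point target, $w(1)-w(2)\le\epsilon w_*$. For $\epsilon=0$, the condition $a\le\kappa^H$ holds at large $u$ by (16), and the inequality shows that $W^{1-\nu}$ increases by at least a constant over each step $\ln2$. With $\gamma_0=1/(\nu-1)$, we conclude that

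$$
w_*\le C\epsilon^{\gamma_0},\qquad W(u)\le Cu^{-\gamma_0}.\tag{22}
$$

These bounds are crude, but they make the correction terms in (20) small.

### 3.3 Compact walks: expansion of the persistence exponent

We take $a=0$, $\eta=\epsilon$ and $b=\epsilon^{3/H}$. We choose $g\in b\mathbb N$ of order $\Lambda$, large enough that $g\delta\le b\epsilon^4$. By (16) and (22), $\epsilon\le2w_*$ and $w_*\Lambda\to0$. Equations (13), (17) and (20), with $N$ large, give

$$
\frac pb=\Theta w_*b^{-\epsilon}+O(\epsilon^4),\qquad \frac{p'}b=\frac{w_*^2}{b}\int_0^b\!ds\int_{-g}^0\!ds'\,G_2(s-s')+O(w_*^3\Lambda^2),\qquad \frac{p''}b=O(w_*^3\Lambda^2).
$$

Here we used that the integrals of $G_2$ and $G_3$ are $O(b\Lambda)$ and $O(b\Lambda^2)$, respectively.

We insert these values in (15) and use (14). The term $p\chi$ subtracts $\Theta^2$ from $G_2$, after which the cutoff $g$ can be removed by (10):

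$$
\theta=\Theta w_*b^{-\epsilon}-w_*^2\int_0^\infty ds\,\min(1,s/b)\,[G_2(s)-\Theta^2]+O(w_*^3\Lambda^2).
$$

By (4) and (10), the integral equals $\Theta[J(T_0)+1+\ln(1/b)]+O(\epsilon\Lambda^2)$. Therefore

$$
\theta/\Theta=w_*+w_*(\epsilon-w_*)\ln(1/b)-w_*^2\,[1+J(T_0)]+O(w_*^3\Lambda^2).\tag{23}
$$

At $T_0=1$ the left-hand side equals $\epsilon$, by (19). This first gives $w_*=\epsilon+O(\epsilon^2\Lambda)$. The second term of (23) is then $O(\epsilon^3\Lambda^2)$, so that

$$
w_*=\epsilon+[1+J(1)]\,\epsilon^2+O(\epsilon^3\Lambda^2).\tag{24}
$$

Substituting (24) into (23) for arbitrary $T_0$ proves Eq. (3).

**Two dimensions.** For $d=2$, we have $y(s)=O(\epsilon(1+s)e^{-Hs})$ and $y(0)-y(s)=O(\epsilon s^2)$. The part of the integrand in (4) that depends on $T_0$ is $\frac12[(D-r)^{-1}+(D+r)^{-1}]-D^{-1}$. Differentiating it in $T_0$ shows that $J(T_0)-J(1)=O(\epsilon)$. Expanding $\Theta$, we obtain

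$$
\theta=\epsilon+(1-T_0)\,\epsilon^2\ln2+O(\epsilon^3\ln^2\epsilon),\qquad\epsilon=1-2H.\tag{25}
$$

**Comparison with the pseudo-Markovian approximation.** Applied to $X$, this approximation [9] gives the rate

$$
\frac{\Theta^2}{\int_0^\infty(G_2-\Theta^2)\,ds}=\Theta\,[\epsilon-J(T_0)\epsilon^2]+O(\epsilon^3).
$$

It is exact at first order and misses the term $\Theta J(1)\epsilon^2$. Let $\varrho(t)$ be the correlation coefficient of $B(1)$ and $B(t)-B(1)$. At $H=1/d$, the substitution $t=e^s$ in (4) gives

$$
J(1)=\int_1^\infty\frac{dt}{t-1}\left[(1-\varrho(t)^2)^{-d/2}-1\right].
$$

This is strictly positive for $d\ge3$, where the approximation therefore fails at second order.

### 3.4 Marginal walks: logarithmic decay

We now take $dH=1$, and first determine $W$. We apply (20) to the left-hand side of (21), with $\eta=1/u$, $\ell=u^{-2/H}$, $a=\ell^He^{-Hu}$ and $N\ge4+2/H$. By (10), $\mathcal G=2\ell\ln2\,[1+O(u^{-4})]$. Let $m$ be the first multiple of $\ln2$ above $M\ln u$. We obtain

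$$
W(u)^2-Cm\,W(u-m)^3-Cu^{-4}\le\frac{W(u)-W(u+\ln2)}{\ln2}\le W(u-m)^2+Cu^{-4}.\tag{26}
$$

By (16), $u^{-4}=O(W^4)$. Put $W_j=W(u-jm)$. Summing the upper bound in (26) and using (22), we get for bounded $j$ and large $u$

$$
W_j-W_{j-1}\le Cm\,W_{j+1}^2\le u^{-\gamma_0/2}\,W_{j+1}.
$$

If $W_j\ge2W_{j-1}$ for $j=1$ or $j=2$, each following term would exceed its predecessor by a factor $u^{\gamma_0/2}/2$. After a bounded number of steps, this would contradict $c/u\le W\le C$. Hence $W_2\le4W_0$, and $W_1-W_0\le CmW_0^2$.

Equation (26) now reads

$$
\frac1{W(u+\ln2)}-\frac1{W(u)}=\ln2\,\big[1+O(W(u)\ln u)\big].
$$

Summing once gives $W\sim1/u$. Summing again gives

$$
W(u)=\frac1u+O\!\left(\frac{\ln^2u}{u^2}\right),\tag{27}
$$

which is the analogue for fBM of the Dvoretzky–Erdős law for the range of planar walks [19].

We return to a target of fixed radius $a$ for the walker $x(t)$, with arbitrary $T_0$. In the variable $u=\ln(t/a^{1/H})$, the stationary process must avoid a ball of radius $e^{-Hu}$, starting from $u_0=\ln(\Delta/a^{1/H})$. Let $S_n$ be the probability of surviving up to $u=n\in u_0+\mathbb Z$, with $S_n=1$ for $n\le u_0$.

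We choose an integer $g$ of order $\ln n$ such that the additive error in (13), on a window of length $n+1$, is at most $n^{-3\Theta-3}$. We then bound the radius by its extreme values and use (20) and (27) with $\eta=1/n$. The probability of a hit in $[n,n+1]$ is

$$
p_n=\Theta/n+O(n^{-2}\ln^2n),
$$

and the probability of hits in both $[n-g,n]$ and $[n,n+1]$ is $O(n^{-2}\ln n)$. Inclusion–exclusion on $[n-g,n]$, followed by (13), gives

$$
S_n-S_{n+1}=p_nS_{n-g}+O\big(S_{n-2g}\,n^{-2}\ln n\big)+O(n^{-3\Theta-3}).
$$

Suppose that $1-S_{j+1}/S_j\le2\Theta/j$ for $u_0\le j<n$. For large $u_0$, this implies $S_n\ge n^{-3\Theta}$ and $S_{n-2g}/S_n=1+O(g/n)$. Hence

$$
1-S_{n+1}/S_n=\Theta/n+O(n^{-2}\ln^2n),
$$

which closes the induction. The error terms are summable, and $S$ is monotone between grid points. We conclude that

$$
S(t)=\left(\frac{u_0}{u}\right)^{\Theta}\left[1+O\!\left(\frac{\ln^2u_0}{u_0}\right)\right],\qquad S(t)=\frac{S_\infty}{u^{\Theta}}\left[1+O\!\left(\frac{\ln^2u}{u}\right)\right],\tag{28}
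$$

with a constant $S_\infty\in(0,\infty)$. This proves Eq. (5) and the statement that follows it.

For $d=2$, $\Theta=1$ and we recover the law for planar Brownian motion. A monomer with preaveraged Zimm dynamics ($H=1/3$) is marginal in three dimensions. In this case

$$
\Theta=\left[2^{-1/3}+(1-2^{-1/3})\,T_0\right]^{-3/2}.
$$

Its survival probability decays as $(\ln t)^{-\sqrt2}$ after a quench from zero temperature, and as $(\ln t)^{-1}$ without a quench.

## 4 Survival probability after a quench from a high temperature

In this section $H<1/d$ is fixed, $a=0$, and constants are independent of $T_0=\lambda^2$. By (7), $X=X_0+\lambda Y$, where $X_0$ and $Y$ are independent with covariances $r_0$ and $y$. The process $Y$ is smooth; it is the Lei–Nualart process [20] in logarithmic time. Each coordinate of $Y'(0)$ has variance $\varsigma^2=-y''(0)=H(2^{2H-2}-H)>0$. At short times, $X$ therefore behaves as an fBM with a large random drift $V=\lambda Y'(0)$.

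### 4.1 Volume explored by a drifted walker

Let $\mathcal V(t,V)$ be the volume of $\{B(s)+Vs,\ s\le t\}$, and let $\mathbf e$ be a unit vector. By subadditivity, the limit

$$
c_*=\lim_{t\to\infty}\langle\mathcal V(t,\mathbf e)\rangle/t\tag{29}
$$

exists and is finite, and $\langle\mathcal V(t,\mathbf e)^4\rangle^{1/4}\le C(t^{dH}+t)$.

The argument leading to (16) also applies with a drift. For $s\ge1$ and $a\le1/4$, the bound $Ks^{-dH}$ acquires a factor $e^{-s^{2-2H}/8}$. The integral in (16) then stays bounded as $t\to\infty$ and $a\to0$, so $c_*>0$.

Set $\alpha=\epsilon/(1-H)$, $\tau=\lambda^{-1/(1-H)}$ and $b=1/\lambda$, so that $b/\tau$ diverges as a power of $\lambda$. Scaling and dominated convergence give, after averaging also over $V$,

$$
\langle\mathcal V(b,V)\rangle\sim c_*\,b\,\langle|V|^\alpha\rangle,\qquad\langle\mathcal V(b,V)^4\rangle^{1/4}\le Cb\lambda^\alpha.\tag{30}
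$$

### 4.2 Asymptotics of the exponent

**One block.** We repeat the steps of Section 2.4, now keeping track of $\lambda$. Put $\zeta(s)=-y'(s)/\varsigma^2=s+O(s^3)$. The process $\tilde X=X-V\zeta$ is independent of $V$, and $\tilde X(0)=X(0)$. Its covariance is

$$
r_0(s-s')+\lambda^2\left[y(s-s')-\varsigma^2\zeta(s)\zeta(s')\right].
$$

On $[0,b]^2$, the mixed derivative of the bracket is $O(b^2)$. By step (i), the law of $\xi(u)=b^{-H}[\tilde X(bu)-\tilde X(0)]$ has a density $1+o(1)$ in $L^2$ with respect to fBM.

We may assume $|V|\le\lambda\ln\lambda$, since the complementary event has probability smaller than any power of $1/\lambda$. Replacing $b^{-H}V\zeta(bu)$ by $b^{1-H}Vu$ is then a shift of norm $o(1)$, which preserves this property of the density.

As in step (ii), $\mathrm{Cov}(X(0),\xi(\cdot))$ has norm $O(b^H+\lambda^2b^{2-H})=o(\lambda)$, whereas $D$ is of order $\lambda^2$. The conditional density of $X(0)$ on the relevant set is therefore $KD^{-d/2}[1+o(1)]$, with an error that is small in $L^2$. Step (iii), the Cauchy–Schwarz inequality and (30) now give

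$$
P(A_{[0,b]})\sim\Omega\,b,\qquad\Omega=c_*KD^{-d/2}\langle|V|^\alpha\rangle\asymp\tau^{d-1}.
$$

The same argument applies with $2b$ in place of $b$.

**Two blocks.** We choose $g\in b\mathbb N$ of order $\ln\lambda$ such that $g\delta=o(\Omega b)$. For adjacent blocks,

$$
P(A_{[0,b]}\cap A_{[-b,0]})=2P(A_{[0,b]})-P(A_{[0,2b]})=o(\Omega b).
$$

For hits in both $[0,b]$ and $[-g,-b]$, we divide time into cells of length $\tau$. Since $\lambda\tau=\tau^H$, Gaussian tail bounds show that $X$ oscillates by less than $\tau^H\ln\lambda$ in every cell, outside an event of probability smaller than any power of $1/\lambda$. Two hits then force $|X|\le\tau^H\ln\lambda$ at two grid points separated by a time $s\ge b$.

The joint density at these two points is at most $C\lambda^{-2d}(1+s^{-d})$, because $y(0)^2-y(s)^2\ge c\min(1,s^2)$. Summing over pairs of grid points gives the bound

$$
C(\tau^H\ln\lambda)^{2d}\,\lambda^{-2d}\,\frac{b}{\tau^2}\,(g+b^{1-d})\le C\,\Omega b\,(\tau/b)^{d-1}(\ln\lambda)^{2d}=o(\Omega b).
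$$

**The exponent.** By (13), we have $p\sim\Omega b$, $p''\le p'=o(p)$ and $\chi\to0$. Equations (14) and (15) then give $\theta\sim\Omega$. Evaluating the Gaussian moment $\langle|V|^\alpha\rangle$ proves Eq. (6), with

$$
C_{H,d}=c_*\,\frac{\left[2H(2^{2H-2}-H)\right]^{\alpha/2}}{\left[2\pi(1-2^{2H-1})\right]^{d/2}}\;\frac{\Gamma((d+\alpha)/2)}{\Gamma(d/2)},\qquad\alpha=\frac{1-dH}{1-H}.\tag{31}
$$

For a Rouse monomer ($H=1/4$), $\theta$ decays as $T_0^{-2/3}$ in two dimensions and as $T_0^{-4/3}$ in three. As $dH\to1$, the power in (6) tends to $-d/2$, in agreement with the behavior of $\Theta$ in (3).

Together, (6) and (19) show that *for every $d\ge2$ and every $H<1/d$, the persistence exponent depends on the temperature before the quench*. This proves the effect predicted in [1,2].

## 5 Conclusion

We have shown that the persistence exponent of the quenched walker (1) exists in all dimensions $d\ge2$ where exploration is compact. We have obtained it to second order near the critical dimension and to leading order at large initial temperature. At the critical dimension, which lies outside the compact regime treated in [1,2], the decay is logarithmic and its exponent is explicit for every $T_0$.

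The derivation makes no assumption on the trajectories after the first passage. It expands in the probability of hitting the target, so the memory need not be weak. Equations (3) and (6) thus provide exact tests for closure schemes at values of $H$ far from $1/2$.

Several questions remain open. We have no closed form for $\theta$ at generic $H$ and $T_0$, nor for the constant $c_*$. The marginal law is proved for small targets only. Finally, we have not addressed the mean first passage time in confinement or the rare event kinetics also discussed in [1].
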